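\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\pa}{\,|\,}
\newcommand{\OR}{\;\big|\;}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\dbl}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\out}[1]{\overline{#1}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\nf}{\mathrm{n}}
\newcommand{\mccs}{$\mu$CCS}
\newcommand{\PI}{$\pi_0$}

\begin{document}

\title[Short proofs for bisimilarity without sum]{Short Proofs of an
  Axiomatisation for CCS\\ and of a Congruence Result for the
  $\pi$-calculus}
\author{Claude}
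\date{Autonomous unpublished manuscript}
\keywords{Bisimulation, CCS, $\pi$-calculus, congruence, axiomatisation}

\begin{abstract}
  Hirschkoff and Pous proved that strong bisimilarity is a congruence
  in the finite $\pi$-calculus without sum. Their proof goes through
  unique decomposition into primes and an axiomatisation of a fragment
  of CCS. We give a direct proof that needs neither: it rests on two
  integer weights, whose invariance under bisimilarity takes a few
  lines to check. Independently, we reprove the axiomatisation by a
  single induction, without prime decompositions.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about strong bisimilarity in two calculi that have no
choice operator. We give new and shorter proofs of the two main
results of Hirschkoff and Pous~\cite{HP08}: an axiomatisation for a
fragment of CCS, and a congruence theorem for the $\pi$-calculus. In
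\cite{HP08} the second result is derived from the first. Here the two
proofs are independent.

\medskip

The first calculus, \emph{microCCS} (\mccs), has prefix and parallel
composition as its only operators. Its bisimilarity is axiomatised by
the commutative monoid laws and the \emph{distribution law}
\[
  \eta.(P\pa(\eta.P)^k)\;=\;(\eta.P)^{k+1}\qquad(k\geq1),
\]
an equation that also occurs in the work of Hirshfeld and
Jerrum~\cite{HJ99}. The completeness proof of~\cite{HP08} relies on
unique decomposition into prime processes~\cite{MM93,Mol89}, and so
does its adaptation to a higher-order calculus~\cite{LPSS11}. We
instead subtract one normal form from the other and look at the
greatest term of the difference. The idea of inspecting a largest
component on which two processes disagree comes from the proofs of
unique decomposition~\cite{MM93}; applied directly to normal forms, it
makes that theorem unnecessary.

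\medskip

The second calculus, \PI, is the finite, sum-free $\pi$-calculus, with
restriction and the full output prefix. Whether bisimilarity is a
congruence on \PI{} was a question left open
in~\cite{BS98,SW01} and answered in~\cite{HP08}. The point is to show
that ground bisimilarity is closed under substitution. A substitution
that identifies $a$ and $b$ allows an input on $a$ to synchronise with
a concurrent output on $b$. One must therefore show that a bisimilar
process can answer these two actions with two \emph{concurrent}
prefixes, as opposed to one prefix guarding the other.

We take this reduction from~\cite{HP08}. There, the failure of both
orders of firing is shown to produce a \emph{mutual
desynchronisation}. This configuration is transferred to \mccs{} by an
erasing function, and is then refuted using cancellation and a
numerical invariant, the \emph{contribution} of a process at a prefix.
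Cancellation comes from unique decomposition, and invariance of the
contribution comes from the axiomatisation. We know of no other
published proof. The subsequent work on
replication~\cite{HPnote,HP10} also proceeds through a syntactic
characterisation of bisimilarity.

Our proof replaces this whole chain by two observations, both made in
\PI{} itself.
\begin{itemize}
\item We modify the contribution so that each alternation between an
  input on $a$ and an output on $b$ doubles the count. The two
  resulting \emph{weights} satisfy two independent linear equations
  along transitions, which forces them to be invariant under
  bisimilarity (Lemma~\ref{lem:invariant}).
\item Firing an input adds to the output weight, and vice versa. If,
  of two concurrent prefixes, we first fire the one that adds less,
  then the second answer cannot lie under the first
  (Proposition~\ref{prop:double}). A single order of firing thus
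  suffices, and free and bound outputs are treated together.
\end{itemize}
Additive numerical invariants of bisimilarity are a known tool; see in
particular Jan\v{c}ar's linear functions for Basic Parallel
Processes~\cite{Jan03}. To our knowledge, the doubling and the choice
of the order are new.

\subsection*{Paper outline}
Section~\ref{sec:ccs} treats the axiomatisation of \mccs. The
congruence theorem is proved in Sect.~\ref{sec:pi}, which can be read
on its own. Section~\ref{sec:concl} concludes.

\section{Normal Forms and Bisimilarity in MicroCCS}
\label{sec:ccs}

The prefixes and processes of \mccs{} are given by
\[
  \eta::=a\OR\out a\,,\qquad\qquad P::=\nil\OR\eta.P\OR P\pa Q\,,
\]
with the usual transitions of CCS: $\eta.P\xr\eta P$, and the two
sides of a parallel composition either move alone or synchronise on
complementary actions to produce $\tau$. Structural congruence
($\equiv$) is the least congruence making parallel composition a
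commutative monoid with unit $\nil$. Strong bisimilarity ($\sim$) is a
congruence that contains $\equiv$~\cite{Mil89}. The \emph{size} of a
process is its number of prefixes, and $P^k$ stands for $k$ copies of
$P$ in parallel.

\begin{defi}[Normal forms]
  We write $P\leadsto P'$ if, modulo $\equiv$, $P'$ is obtained from
  $P$ by replacing a subterm $\eta.(R\pa(\eta.R)^k)$, where $k\geq1$,
  with $(\eta.R)^{k+1}$. A \emph{normal form} is a process that cannot
  be rewritten.
\end{defi}

We first recall the easy half of the axiomatisation, with the argument
of~\cite{HP08}.

\begin{lem}\label{lem:sound}
  The relation $\leadsto$ terminates and is included in $\sim$.
\end{lem}
\begin{proof}
  Each step decreases the sum of the depths of all prefixes. Up to
  $\equiv$, each side of the distribution law has exactly one
  transition, labelled $\eta$ and leading to $R\pa(\eta.R)^k$. The two
  sides are therefore bisimilar, and $\sim$ is a congruence.
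\end{proof}

From now on we work modulo $\equiv$. A process $A$ is then a finite
multiset of prefixed processes, its \emph{components}. We view it as a
formal sum with integer coefficients, so that processes can be
subtracted, and we write $A(t)$ for the coefficient of $t$ in $A$. For
$u=\eta.U$ we set $\partial u=U$. The visible transitions of $A$ are
\[
  A\xr\eta A-u+\partial u\,,\qquad
  \text{where $u$ is a component of $A$ that starts with $\eta$.}
\]
They decrease the size, and they lead from normal forms to normal
forms. We fix a total order $<$ on prefixed processes in which smaller
sizes come first. The greatest term of $u-\partial u$ is then $u$,
with coefficient $1$.

\begin{lem}\label{lem:nf}
  Bisimilar normal forms are equal modulo $\equiv$.
\end{lem}
\begin{proof}
  Let $A\sim B$ be normal forms; we reason by induction on their total
  size. Suppose $A\neq B$, and let $t$ be the greatest term of $A-B$.
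  By symmetry, we may assume $A(t)>B(t)$.

  Say that a component $u$ of $A$ \emph{matches} a component $v$ of
  $B$ if they start with the same prefix and
  \begin{equation}\label{eq:match}
    A-B\;=\;(u-\partial u)-(v-\partial v)\,.
  \end{equation}
  Every component of $A$ or of $B$ belongs to a matching pair. Indeed,
  when it is fired, the other process answers, and the two derivatives
  $A-u+\partial u$ and $B-v+\partial v$ are equal by induction.

  In a matching pair we have $u\neq v$, since $A\neq B$. So the
  greatest term on the right of~\eqref{eq:match} is either $u$, with
  coefficient $1$, or $v$, with coefficient $-1$. As $A(t)>B(t)$, we
  get $u=t$, $v<t$ and $A(t)-B(t)=1$. Hence all components of $A$ are
  equal to $t$ and no component of $B$ is, so that $A=t$.

  Now~\eqref{eq:match} reads $v-\partial v=B-\partial t$, for every
  component $v$ of $B$. Comparing greatest terms shows that all these
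  components are equal. Thus $B=(\eta.C)^k$ for some $C$ and $k\geq1$,
  where $\eta$ is the prefix of $t$, and
  $A=\eta.\partial t=\eta.(C\pa(\eta.C)^{k-1})$. If $k=1$ then $A=B$,
  and if $k>1$ then $A$ is not a normal form. Both cases are
  contradictory.
\end{proof}

\begin{thm}[Axiomatisation]\label{thm:axiom}
  Every \mccs{} process $P$ rewrites to a normal form $\nf(P)$, which
  is unique up to $\equiv$, and $P\sim Q$ iff $\nf(P)\equiv\nf(Q)$. In
  particular, the commutative monoid laws and the distribution law
  axiomatise $\sim$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:sound}, $P$ has a normal form, and all its normal
  forms are bisimilar to $P$. Lemma~\ref{lem:nf} gives the rest.
\end{proof}

\section{Congruence of Bisimilarity in the $\pi$-calculus}
\label{sec:pi}

\subsection{Processes and Transitions}

Given an infinite set of names, the prefixes, processes and actions of
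\PI{} are
\[
  \phi::=m(x)\OR\out mn\,,\qquad
  P::=\nil\OR\phi.P\OR P\pa Q\OR(\nu p)P\,,\qquad
  \mu::=a(x)\OR\out ab\OR\out a(p)\OR\tau\,.
\]
In a prefix, $m$ is the \emph{subject} and $n$ is the \emph{object}.
Input and restriction are binders, and $x$ and $p$ are the bound names
of the actions $a(x)$ and $\out a(p)$. Processes are identified up to
$\alpha$-conversion. We always write them so that their binders differ
from each other, from the free names under consideration, and from the
names involved in the substitutions under consideration (which have
finite support). Structural congruence ($\equiv$) is generated by the
commutative monoid laws, $(\nu p)\nil\equiv\nil$,
$(\nu p)(\nu q)P\equiv(\nu q)(\nu p)P$, and
$P\pa(\nu p)Q\equiv(\nu p)(P\pa Q)$ for $p\notin\fn(P)$.

\begin{defi}[Late transitions and ground bisimilarity]
  Transitions are defined by the following rules and their symmetric
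  versions:
  \begin{gather*}
    \frac{}{\phi.P\xr\phi P}\qquad
    \frac{P\xr\mu P'}{P\pa Q\xr\mu P'\pa Q}\;
      {\scriptstyle\bn(\mu)\cap\fn(Q)=\emptyset}\qquad
    \frac{P\xr\mu P'}{(\nu p)P\xr\mu(\nu p)P'}\;
      {\scriptstyle p\text{ not in }\mu}\\[1ex]
    \frac{P\xr{\out ap}P'}{(\nu p)P\xr{\out a(p)}P'}\;
      {\scriptstyle a\neq p}\qquad
    \frac{P\xr{a(x)}P'\quad Q\xr{\out ab}Q'}
         {P\pa Q\xr\tau P'[b/x]\pa Q'}\qquad
    \frac{P\xr{a(x)}P'\quad Q\xr{\out a(p)}Q'}
         {P\pa Q\xr\tau(\nu p)(P'[p/x]\pa Q')}\;
      {\scriptstyle p\notin\fn(P)}
  \end{gather*}
  A symmetric relation $\mathcal R$ is a \emph{ground bisimulation} if
  $P\mathrel{\mathcal R}Q$ and $P\xr\mu P'$, with $\bn(\mu)$ fresh for
  $P$ and $Q$, imply $Q\xr\mu Q'$ for some $Q'$ with
  $P'\mathrel{\mathcal R}Q'$. The largest one is \emph{ground
  bisimilarity}, written $\sim$ in this section.
\end{defi}

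We use the following routine facts, which hold equally in the full
$\pi$-calculus (see~\cite{SW01}): $\sim$ is an equivalence, contains
$\equiv$, and is preserved by restriction and by permutations of
names. Transitions are also preserved by permutations, so in the
bisimulation game it is enough to consider bound names that lie
outside any given finite set.

An occurrence of $\phi.R$ in $P$ is \emph{active} if it lies under no
prefix. If its subject is free, it has a \emph{label}. This label is
$\phi$, except that an output $\out bn$ whose object is restricted has
label $\out b(n)$. To \emph{fire} the occurrence is to replace
$\phi.R$ with $R$ and, when the label is $\out b(n)$, to delete the
restriction on $n$. An induction on derivations gives the usual
reading of the rules:
\begin{enumerate}[(T1)]
\item the visible transitions of $P$ with fresh bound names are
  exactly the firings of its active occurrences that have a free
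  subject, binders being suitably named;
\item the $\tau$ transitions of $P$ come exactly from pairs of an
  active input and an active output with the same subject, free or
  restricted; up to $\equiv$, they are
  \[
    (\nu\tilde p)(m(x).P_1\pa\out mn.P_2\pa R)\;\xr\tau\;
    (\nu\tilde p)(P_1[n/x]\pa P_2\pa R)\,.
  \]
\end{enumerate}

\begin{defi}[Double transitions]
  Let $\alpha=a(x)$, and let $\beta$ be $\out bn$ or $\out b(n)$. We
  write $P\dbl{\alpha,\beta}P'$ if $P$ has two active occurrences with
  labels $\alpha$ and $\beta$, and $P'$ is obtained by firing both.
\end{defi}

In this situation $P\xr\alpha\xr\beta P'$ and $P\xr\beta\xr\alpha P'$,
and the bound name of one label does not occur in the other. Writing
$\nu_\beta$ for $(\nu n)$ if $\beta=\out b(n)$, and for the empty
context otherwise, we have
\begin{equation}\label{eq:double}
  P\equiv\nu_\beta(\nu\tilde p)(a(x).P_1\pa\out bn.P_2\pa R)\,,\qquad
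  P'\equiv(\nu\tilde p)(P_1\pa P_2\pa R)\,,
\end{equation}
where $n\notin\tilde p$, and $x$ can occur free only in $P_1$.

\begin{lem}[Transitions of $P\sigma$]\label{lem:subst}
  Let $\sigma$ be a substitution, and let all bound names be fresh for
  $P$ and $\sigma$. Up to $\equiv$ on their targets, the transitions
  of $P\sigma$ are exactly:
  \begin{enumerate}[\em(1)]
  \item $P\sigma\xr{\mu\sigma}P'\sigma$, where $P\xr\mu P'$;
  \item $P\sigma\xr\tau\nu_\beta(P'[n/x]\sigma)$, where
    $P\dbl{\alpha,\beta}P'$ as above and $\sigma(a)=\sigma(b)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The substitution affects neither the shape of the term nor its bound
  names, so $P$ and $P\sigma$ have the same active occurrences. By
  (T1) and (T2), every transition of $P$ gives a transition of the
  form~(1). The remaining transitions of $P\sigma$ synchronise an
  active input and an active output whose subjects are distinct in $P$
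  and are identified by $\sigma$. Such subjects are free, so the two
  occurrences define a double transition of $P$. Conversely, every
  double transition with $\sigma(a)=\sigma(b)$ yields a
  synchronisation of $P\sigma$. By (T2) and~\eqref{eq:double}, its
  target is the one given in~(2).
\end{proof}

\subsection{Weights}

We fix two names $a$ and $b$, and choose all bound names different
from them. A prefix or an action is \emph{of kind $1$} if it is an
input on $a$, and \emph{of kind $2$} if it is an output (free or
bound) on $b$. Throughout, $\{i,j\}=\{1,2\}$.

\begin{defi}[Weights]\label{def:weights}
  The natural numbers $w_1(P)$ and $w_2(P)$ are defined by
  \begin{gather*}
    w_i(\nil)=0\,,\qquad w_i(P\pa Q)=w_i(P)+w_i(Q)\,,\qquad
    w_i((\nu p)P)=w_i(P)\,,\\
    w_i(\phi.P)=
    \begin{cases}
      1+w_i(P)+2w_j(P)&\text{if $\phi$ is of kind $i$,}\\
      0&\text{otherwise.}
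    \end{cases}
  \end{gather*}
\end{defi}

Thus $w_i(P)$ is the sum of the weights of the active occurrences of
kind $i$ in $P$. It is nonzero exactly when $P$ has a transition of
kind $i$. An occurrence $\phi.R$ of kind $i$ contributes $0$ to $w_j$,
and $1+w_i(R)+2w_j(R)$ to $w_i+2w_j$. Firing it replaces it with $R$,
so the resulting process $P'$ satisfies
\begin{align}
  w_j(P')&=w_j(P)+w_j(R)\,,\label{eq:gain}\\
  w_i(P')+2w_j(P')&=w_i(P)+2w_j(P)-1\,.\label{eq:unit}
\end{align}

\begin{lem}[Invariance]\label{lem:invariant}
  If $P\sim Q$, then $w_1(P)=w_1(Q)$ and $w_2(P)=w_2(Q)$.
\end{lem}
\begin{proof}
  We reason by induction on the number of prefixes in $P$. Let
  $d_i=w_i(P)-w_i(Q)$, and suppose $d_i\neq0$. One of the two
  processes has a transition of kind $i$, which the other one answers.
  The two derivatives have the same weights by induction,
  so~\eqref{eq:unit} gives $d_i+2d_j=0$. Then $d_j\neq0$, and the same
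  argument gives $d_j+2d_i=0$. These two equations force $d_i=0$, a
  contradiction.
\end{proof}

We can now show that concurrent prefixes are answered by concurrent
prefixes.

\begin{prop}\label{prop:double}
  If $P\sim Q$ and $P\dbl{\alpha,\beta}P'$, the bound names of
  $\alpha$ and $\beta$ being fresh for $P$ and $Q$, then
  $Q\dbl{\alpha,\beta}Q'$ for some $Q'$ such that $P'\sim Q'$.
\end{prop}
\begin{proof}
  Take for $a$ and $b$ the subjects of $\mu_1=\alpha$ and
  $\mu_2=\beta$. Let $\phi_1.P_1$ and $\phi_2.P_2$ be the two
  occurrences fired in $P$. Choose $i$ and $j$ such that
  \[
    w_j(P_i)\leq w_i(P_j)\,,
  \]
  and play $P\xr{\mu_i}P^\circ\xr{\mu_j}P'$. The process $Q$ answers
  with $Q\xr{\mu_i}Q^\circ\xr{\mu_j}Q'$, where $P^\circ\sim Q^\circ$
  and $P'\sim Q'$, by firing some $\psi_i.Q_i$ and then some
  $\psi_j.Q_j$. (The bound names being fresh and distinct, we can name
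  the binders for both steps in $Q$ from the start.)

  By~\eqref{eq:gain}, the first step increases $w_j$ by $w_j(P_i)$ on
  one side and by $w_j(Q_i)$ on the other. These amounts are equal by
  Lemma~\ref{lem:invariant}. Likewise, the second step gives
  $w_i(P_j)=w_i(Q_j)$. Hence $w_j(Q_i)\leq w_i(Q_j)$.

  If the occurrence $\psi_j.Q_j$ were inside $Q_i$, it would be active
  in $Q_i$, and we would have
  \[
    w_j(Q_i)\;\geq\;w_j(\psi_j.Q_j)\;>\;w_i(Q_j)\,.
  \]
  It therefore lies outside $Q_i$, and is already active in $Q$. Its
  label in $Q$ is still $\mu_j$, because the bound name of $\mu_i$, if
  any, does not occur in $\mu_j$. Thus $Q\dbl{\alpha,\beta}Q'$.
\end{proof}

\begin{remark}[On the factor $2$]
  With $1$ in place of $2$ in Definition~\ref{def:weights}, one
  obtains the contributions, in the sense of~\cite{HP08}, of the
  erasing of $P$. The two equations in the proof of
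  Lemma~\ref{lem:invariant} then both read $d_1+d_2=0$, and nothing
  can be concluded. The factor $2$ makes them independent, while
  preserving the inequality used in Proposition~\ref{prop:double}.
\end{remark}

\subsection{Substitution Closure and Congruence}

\begin{thm}[Substitution closure]\label{thm:subst}
  In \PI, $P\sim Q$ implies $P\sigma\sim Q\sigma$ for every
  substitution $\sigma$.
\end{thm}
\begin{proof}
  We reason by induction on the total number of prefixes in $P$ and
  $Q$, for all $\sigma$ at once. By symmetry, it suffices to answer
  each transition of $P\sigma$ with a transition of $Q\sigma$ that has
  a bisimilar target. We choose bound names fresh for $P$, $Q$ and
  $\sigma$, and follow the two cases of Lemma~\ref{lem:subst}.
  \begin{enumerate}[(1)]
  \item The transition comes from $P\xr\mu P'$. Then $Q\xr\mu Q'$ with
    $P'\sim Q'$. So $Q\sigma\xr{\mu\sigma}Q'\sigma$, and
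    $P'\sigma\sim Q'\sigma$ by induction.
  \item The transition comes from $P\dbl{\alpha,\beta}P'$, with
    $\sigma(a)=\sigma(b)$. Proposition~\ref{prop:double} gives
    $Q\dbl{\alpha,\beta}Q'$ with $P'\sim Q'$. So
    $Q\sigma\xr\tau\equiv\nu_\beta(Q'[n/x]\sigma)$, by
    Lemma~\ref{lem:subst}. By induction,
    $P'[n/x]\sigma\sim Q'[n/x]\sigma$, and $\nu_\beta$ preserves
    $\sim$.\qedhere
  \end{enumerate}
\end{proof}

The passage from substitution closure to congruence is
standard~\cite{SW01}; we include it for completeness.

\begin{cor}[Congruence]\label{cor:congr}
  Ground, early, late and open bisimilarity are the same relation on
  \PI, and this relation is a congruence.
\end{cor}
\begin{proof}
  Late and early bisimulations strengthen the ground clause for
  inputs: the derivatives must be related under every instantiation
  $[n/x]$, the answer being chosen before or after $n$, respectively.
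  Open bisimulations~\cite{San96} require the game to be played under
  every substitution that respects the distinctions recorded so far.
  Taking $n=x$, or the identity substitution, shows that these three
  bisimilarities are included in $\sim$. Conversely, $\sim$ meets all
  three requirements by Theorem~\ref{thm:subst}.

  Restriction and output prefix preserve $\sim$. If $P\sim Q$, the
  derivatives $P[y/x]$ and $Q[y/x]$ of $m(x).P$ and $m(x).Q$ are
  bisimilar by Theorem~\ref{thm:subst}, so input prefix preserves
  $\sim$ too. Finally, the pairs
  $\big((\nu\tilde p)(P\pa R),\,(\nu\tilde p)(Q\pa R)\big)$ with
  $P\sim Q$ form a ground bisimulation. The only case that is not
  immediate is when $P$ receives a name $n$ from $R$. There we need
  $P'\sim Q'$ to imply $P'[n/x]\sim Q'[n/x]$, which is again
  Theorem~\ref{thm:subst}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The congruence theorem of~\cite{HP08} does not depend on any structure
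theory for bisimilarity. Besides the usual description of transitions,
it needs only Lemma~\ref{lem:invariant} and
Proposition~\ref{prop:double}. The axiomatisation of \mccs{} reduces
in turn to Lemma~\ref{lem:nf}. We have not revisited the further
results of~\cite{HP08}, on the absence of a finite axiomatisation and
on distributed bisimilarity.

Both restrictions on the calculus are visible in the proof. With sum,
firing a prefix discards the other summands, and
equations~\eqref{eq:gain} and~\eqref{eq:unit} fail. With replication,
the weights need not be finite. Adding either operator to \PI{} is
known to break congruence~\cite{SW01}. Congruence does hold with
top-level replications when both restriction and sum are
absent~\cite{HP10}, and we do not know whether that result admits a
similar numerical proof.

\end{document}
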